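# The Exact Prepotential of N=2 Heterotic Strings Beyond the Point Particle Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The prepotentials of the two basic N=2 heterotic/type II dual pairs are known to reduce to those of SU(2) and SU(3) Yang–Mills theory as $\alpha'\to0$. We replace this limit by an identity at finite $\alpha'$. For the rank three model, the full prepotential of the compact Calabi–Yau manifold is the minimum of a quadratic functional of Nekrasov–Okounkov type, with an explicit kernel. It is thus the prepotential of SU(2) gauge theory with a double-trace deformation. This determines every order in $\alpha'$ exactly in the dynamical scale, and the expansion converges. For the rank four model we construct the corresponding multi-trace deformation of SU(3) gauge theory and compute its leading effect.

&nbsp;

One of the sharpest tests of heterotic/type II duality [1] is due to Kachru, Klemm, Lerche, Mayr and Vafa [2]. They showed that the periods of two compact Calabi–Yau manifolds, their models A and B, reproduce the exact solutions of SU(2) and SU(3) gauge theory [3] as $\alpha'\to0$. The limit was later extended to general gauge groups by local geometry [4].

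Less is known away from the limit. There are exact integral representations of the periods [5], a first gravitational correction to the Kähler potential [6], and low order expansions of the periods about the Seiberg–Witten point [7]. The prepotential has also been expanded in instanton number, with modular expressions at the first few orders [8,9,10]. The Picard–Fuchs equations generate such expansions term by term. To our knowledge, however, there has been no formula relating the full string prepotential to the gauge theory at finite $\alpha'$.

In this paper we derive such a formula, using the variational description of gauge theory of Nekrasov and Okounkov [11]. We treat model A in detail and then turn to model B. All statements concern the genus zero prepotential and are derived on the type II side. Their heterotic interpretation assumes the duality.

## 1. Model A as a K3 Fibration

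Model A is type IIB string theory on the mirror $M$ of the degree 12 hypersurface in $WP_{1,1,2,2,6}$. We use the moduli $x,y$ of [2], in which the conifold locus is $(1-x)^2=x^2y$, and the following facts [5,9,13].

The manifold $M$ has $b_3=6$ and is fibered by K3 surfaces over a sphere with coordinate $\zeta$. Its holomorphic three-form is $c\,\omega\wedge d\zeta/\zeta$, where $c$ is an arbitrary normalization. The fiber has one modulus,

$$v=v_0+\epsilon(\zeta+1/\zeta),\qquad v_0=1-x,\qquad \epsilon^2=x^2y/4 .\tag{1.1}$$

The periods of $\omega$ are annihilated by

$$L=p\,\partial_v^3+\tfrac32p'\,\partial_v^2+q\,\partial_v+\tfrac5{72},\qquad p=v(1-v)^2,\qquad q=\tfrac{113v-77}{36},\tag{1.2}$$

whose exponents at infinity are $\frac16,\frac12,\frac56$. A basis of periods is $\varpi^n=\mu t^n$, $n=0,1,2$, with $\mu=f_0^2$, $t=f_1/f_0$ and

$$f_0={}_2F_1(\tfrac1{12},\tfrac5{12};\tfrac12;v),\qquad f_1=\sqrt v\;{}_2F_1(\tfrac7{12},\tfrac{11}{12};\tfrac32;v).\tag{1.3}$$

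In heterotic terms $v=1-1728/j(T)$, and $t$ is a constant multiple of $(T-i)/(T+i)$. The Wronskian of $f_0,f_1$ gives $4p\mu^2(dt/dv)^2=1$. Near the SU(2) point $v=0$,

$$v=t^2-\tfrac{31}{54}t^4+\tfrac{14867}{58320}t^6+\dots,\qquad \mu=1+\tfrac5{36}t^2-\tfrac5{1296}t^4+\dots\tag{1.4}$$

We normalize the K3 intersection pairing as $(X,Y)=X^0Y^2-2X^1Y^1+X^2Y^0$.

The unit circle in the $\zeta$-plane covers the interval $I=[v_-,v_+]$, where $v_\pm=v_0\pm2\epsilon$. We take $I\subset(0,1)$, and reach other moduli by analytic continuation. Let $Q=(v-v_+)(v-v_-)$, with $\sqrt Q\sim v$ at infinity. The arcsine density $\rho=1/(\pi\sqrt{-Q})$ on $I$ satisfies

$$\mathrm P\!\int_I\frac{\rho(w)\,dw}{v-w}=\begin{cases}1/\sqrt{Q(v)},&v\notin I,\\ 0,&v_-<v<v_+.\end{cases}\tag{1.5}$$

The periods of $M$ are

$$X^n=c\int_I\varpi^n\rho\,dv,\qquad Y^n=c\int_{e_n}^{v_-}\frac{\varpi^n\,dv}{\sqrt Q},\qquad e_0=e_2=-\infty,\quad e_1=0 .\tag{1.6}$$

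The $X^n$ come from transporting K3 cycles around the unit circle. For the $Y^n$, the two lifts of the integration path join into a path that crosses this circle once. The resulting chain closes at $v=0$ because the cycle of $\varpi^1$ vanishes there. At infinity it can be closed by a small loop, because the monodromy has no eigenvalue one. The two sets of cycles intersect according to the K3 pairing, so they span $H_3(M)$.

The periods dual to $X$ are therefore $Z=2Y+CX$, where the matrix $C/2\pi i$ is rational in an integral basis. The antisymmetric part of $C$ is fixed by the mutual intersections of the $Y$ cycles. Its symmetric part is a choice of theta angles, and we set it to zero.

Since $X=c(\varpi+\epsilon^2\varpi''+\dots)$, the $X^n$ are local coordinates on the space of $(c,v_0,\epsilon^2)$. This is the frame of [14], and its homogeneous prepotential is defined by $d\hat F=(Z,dX)$. A Legendre transformation gives the heterotic special coordinates adapted to $T=i$, and their prepotential:

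$$A=\frac{X^1}{X^0},\qquad S=-\frac{Z^0}{X^0},\qquad F(S,A)=\frac{\hat F-Z^0X^2}{(X^0)^2}=SA^2+\dots\tag{1.7}$$

## 2. What Replaces the Rigid Answer at Finite α′?

Put $\gamma(t)=t^2(\log|t|-\frac32)$ and $\sigma(t,s)=\gamma(t-s)+\gamma(t+s)$. In our normalization, the SU(2) result of [11] reads

$$F_{SW}(a,\Lambda)=\min_{\langle\xi\rangle=a}\Big\{\iint\sigma\,d\varrho\,d\varrho-\log\Lambda^4\,\langle\xi^2\rangle\Big\}.\tag{2.1}$$

Here $\varrho$ is a probability measure on $\xi\ge0$, and brackets denote averages with respect to it. The minimizer is the distribution of $\xi$ on the curve $\xi^2=u+\Lambda^2(\zeta+1/\zeta)$, with $u>2\Lambda^2$ and $\zeta$ uniform on the unit circle.

Adding $\langle\xi^{2n}\rangle$ to this functional deforms the gauge theory by the operator $\frac12\mathrm{Tr}\,\phi^{2n}$ [12]. One would expect string theory to generate products of arbitrarily many such traces. We will find that in model A two traces suffice.

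Define, with the lower limits $e_n$ of (1.6) understood component by component,

$$K(v,w)=\Big(\varpi(v),\ \mathrm P\!\int_e^v\frac{\varpi(r)\,dr}{r-w}\Big),\qquad k(t,s)=\frac{K(v,w)+K(w,v)}{2\mu(v)\mu(w)},\tag{2.2}$$

where $t=t(v)$ and $s=t(w)$. This kernel does not depend on the moduli of $M$. Our main result is

$$\boxed{\,F(S,A)=\min_{\langle t\rangle=A}\Big\{\iint k(t,s)\,d\varrho(t)\,d\varrho(s)+S\,\langle t^2\rangle\Big\}\,}\tag{2.3}$$

More precisely, there is a $\delta>0$ such that (2.3) holds whenever $t(I)\subset(0,\delta)$. The minimum is taken over all probability measures on $[0,\delta]$, and the minimizer is unique. For any other $I\subset(0,1)$, $F$ is still a stationary value of the functional.

We will also show that

$$k=\sigma+R,\qquad R(t,s)=\sum_{m,n\ge0}R_{mn}\,t^{2m}s^{2n},\tag{2.4}$$

where the series converges near the origin. The whole difference between the string and the gauge theory prepotential thus comes from the double-trace term $\sum R_{mn}\langle t^{2m}\rangle\langle t^{2n}\rangle$. Note also that (2.3) gives $\partial_SF=\langle t^2\rangle$, which is Matone's relation [15] at finite $\alpha'$.

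## 3. The Kernel and the Picard–Fuchs Operator

We first show that $K$ is symmetric up to products of periods. The operator (1.2) is skew-adjoint, $L^*=-L$, because its constant term equals $\frac12q'-\frac14p'''$. We claim that

$$L_v\frac1{v-w}=L_w\frac1{w-v}.\tag{3.1}$$

Multiply either side by a holomorphic function $g(v)$ and take the residue at $v=w$. Both give $(L^*g)(w)$, so the two sides have the same polar part and differ by a polynomial in $v$. Both vanish as $v\to\infty$, since the coefficient of $\partial_v^n$ in $L$ has degree at most $n$. This proves (3.1).¹

For fixed $v$, the function

$$f(r)=(\varpi(v),\varpi(r))=\mu(v)\mu(r)\,\big(t(v)-t(r)\big)^2$$

has a double zero at $r=v$, and $pf''=\frac12$ there. Differentiating (2.2) therefore gives

$$L_vK(v,w)=\frac1{2(v-w)}.\tag{3.2}$$

Next put $g(r)=1/(r-w)$. By (3.1), $L_wK=-\int^v f\,L_rg\,dr$, where a principal value is treated as the mean of two contours. Since $Lf=0$, the integrand is the derivative of

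$$p\,(fg''-f'g'+f''g)+\tfrac12p'(fg)'+(q-\tfrac12p'')fg .$$

This expression is $O(|r|^{-1/6})$ as $r\to-\infty$. For the component $\varpi^1\sim\sqrt r$ it is $O(\sqrt r)$ as $r\to0$. Only the upper limit contributes, and

$$L_wK(v,w)=\frac1{2(w-v)}.\tag{3.3}$$

By (3.2) and (3.3), both $L_v$ and $L_w$ annihilate $K(w,v)-K(v,w)$. This difference is analytic on $(0,1)^2$, since the singular part $(\varpi(v),\varpi(w))\log|v-w|$ of $K$ is symmetric. Hence there is a constant antisymmetric matrix $C_0$ with

$$\mu(v)\mu(w)\,k=K(v,w)+\tfrac12\big(\varpi(v),C_0\,\varpi(w)\big).\tag{3.4}$$

Comparing solutions and leading coefficients gives $L=p\mu\,(dt/dv)^3\,\partial_t^3\,\mu^{-1}$. Regarding $\mu$ and $v$ as functions of $t$, we then obtain from (3.2) and (3.4)

$$\partial_t^3k(t,s)=2\,\frac{\mu(t)}{\mu(s)}\,\frac{v'(t)}{v(t)-v(s)} .\tag{3.5}$$

Let $D(t,s)$ be the right side of (3.5) minus $\partial_t^3\sigma=4t/(t^2-s^2)$. The poles at $t=\pm s$ cancel, so $D$ is $t$ times a convergent series in $t^2$ and $s^2$. Splitting the integrals in (2.2) at $r=0$ and using Taylor's formula gives

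$$\frac{K}{\mu(t)\mu(s)}=\sigma(t,s)+B_2(s)+t^2B_0(s)+\frac12\int_0^t(t-r)^2D(r,s)\,dr,\tag{3.6}$$

where

$$B_0=\frac1{\mu(s)}\int_{-\infty}^0\frac{\varpi^0(r)\,dr}{r-v(s)}-\log s^2,\qquad B_2=\frac1{\mu(s)}\int_{-\infty}^0\frac{\varpi^2(r)\,dr}{r-v(s)}-s^2(\log s^2-3).$$

Each of these integrals is $\varpi^n\log v$ plus a function holomorphic at $v=0$. Thus $B_0$ and $B_2$ are holomorphic in $s^2$, and symmetrizing (3.6) proves (2.4).

Since $\partial_t^3R=D$, all $R_{mn}=R_{nm}$ with $m\ge2$ are rational. From (1.4),

$$D=-\tfrac{47}{27}t+\tfrac{5639}{14580}t^3-\tfrac{13}{180}ts^2+\dots,$$

so that

$$R_{20}=-\tfrac{47}{648},\qquad R_{30}=\tfrac{5639}{1749600},\qquad R_{21}=-\tfrac{13}{4320}.\tag{3.7}$$

The three remaining constants $R_{00},R_{01},R_{11}$ come from $B_0$ and $B_2$. In particular, $R_{11}$ is the coefficient of $s^2$ in $B_0$.

¹ Equation (3.1) is a case of the classical interchange of argument and parameter of Abel and Jacobi. Related Hilbert transforms of products of Legendre functions appear in [18].

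## 4. Calabi–Yau Periods as Lagrange Multipliers

We now prove (2.3). Let $\varrho$ be the measure $c\mu\rho\,dv$, written in the variable $t$. Its first three moments are $X^0,X^1,X^2$.

Integrate (3.4) against $c\rho(w)$. The two integrations can be exchanged by the Parseval identity for the Hilbert transform, since $\rho\in L^{3/2}$ and $\varpi$ is bounded near $I$. Using (1.5) and writing $\tilde Z=2Y+C_0X$, we find

$$2\int k(t,s)\,d\varrho(s)=\tilde Z^2-2\tilde Z^1t+\tilde Z^0t^2+U(t),\tag{4.1}$$

$$U(t)=2c\int\big(t-t(r)\big)^2\,\frac{\mu(r)\,|dr|}{|\sqrt{Q(r)}|}.\tag{4.2}$$

The last integral runs from $v(t)$ to the nearest point of $I$. For $c>0$, $U$ therefore vanishes on the support of $\varrho$ and is positive off it.

Let $\mathcal E=\iint k\,d\varrho\,d\varrho$ and vary $c,v_0,\epsilon$. Both $U$ and $U'$ vanish on the closed support, so the motion of its endpoints does not contribute, and $d\mathcal E=(\tilde Z,dX)$. Comparing with $d\hat F=(Z,dX)$, we see that $((C-C_0)X,dX)$ is closed. As the $X^n$ are coordinates, $C-C_0$ is symmetric. Both matrices are antisymmetric, so $C=C_0$. By homogeneity,

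$$\tilde Z=Z,\qquad \mathcal E=\hat F .$$

Now choose $c$ so that $X^0=1$. Then (4.1) says that $\varrho$ is a stationary point of (2.3), with the dual periods as Lagrange multipliers. The stationary value is $\hat F+SX^2=F$.

It remains to see that this is a minimum. Let $\varrho+\eta$ be another probability measure on $[0,\delta]$ with mean $A$. By (4.1) the functional changes by

$$\int U\,d(\varrho+\eta)+\iint(\sigma+R)\,d\eta\,d\eta .\tag{4.3}$$

The first term is nonnegative. The even extension of $\eta$ has vanishing mass and first moment. It therefore equals $\psi''$ for a Lipschitz function $\psi$ supported in $[-\delta,\delta]$. Integration by parts gives

$$\iint\sigma\,d\eta\,d\eta=-\iint\log|t-s|\,\psi'(t)\psi'(s)\,dt\,ds=\frac12\int|\nu|\,|\hat\psi(\nu)|^2d\nu\ \ge\ \frac{\pi^2}{8\delta}\|\psi\|_2^2 .$$

The inequality holds because $|\hat\psi|^2\le2\delta\|\psi\|_2^2$, so that the frequencies $|\nu|<\pi/4\delta$ carry at most half of $\int|\hat\psi|^2$. On the other hand,

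$$\iint R\,d\eta\,d\eta=\frac14\iint\partial_t^2\partial_s^2R\;\psi(t)\psi(s)\,dt\,ds=O(\delta)\,\|\psi\|_2^2 .$$

For small $\delta$, (4.3) is thus positive unless $\eta=0$. This completes the proof of (2.3).

The argument is unchanged if the exponents of $L$ at infinity are $(\frac1n,\frac12,1-\frac1n)$ with $n=4,3,2$. It therefore also covers the octic in $WP_{1,1,2,2,2}$ and the models labelled $(3,1,1,0)$ and $(4,1,1,0)$ in [9].

## 5. The α′ Expansion to All Orders

Following [2], we introduce field theory variables by

$$t=\sqrt{\alpha'}\,\xi,\qquad A=\sqrt{\alpha'}\,a,\qquad e^{-S}=e^{2R_{01}}\alpha'^2\Lambda^4 .$$

Without any approximation, (2.3) becomes

$$F=R_{00}+\alpha'\min_{\langle\xi\rangle=a}\Big\{\iint\sigma\,d\varrho\,d\varrho-\log\Lambda^4\langle\xi^2\rangle+\sum_{m+n\ge2}\alpha'^{\,m+n-1}R_{mn}\langle\xi^{2m}\rangle\langle\xi^{2n}\rangle\Big\}.\tag{5.1}$$

Dropping the sum gives back the SU(2) result of [2]. Let $u(a,\Lambda)$ be the Seiberg–Witten modulus and $\Delta=u^2-4\Lambda^4$. We now show that

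$$F=R_{00}+\alpha'F_{SW}+\sum_{n\ge2}\alpha'^nF_n,\qquad F_n\in\mathbb Q\big[R_{11},\,u,\,\Lambda^4,\,a\partial_au,\,\Delta^{-1}\big].\tag{5.2}$$

The series converges for small $|\alpha'|$ at every point of the $u$-plane with $\Delta\ne0$, on any branch of $a(u)$. This includes the strong coupling region.

Put $v_0=\alpha'\bar u$ and $\epsilon^2=\alpha'^2\bar\Lambda^4$. The minimizer has three properties.

1. Its even moments are ratios of $\rho$-averages of power series in $v$. They are therefore convergent series in $\alpha'$, with coefficients polynomial in $\bar u$ and $\bar\Lambda^4$.

2. Two derivatives of (4.1) give, on the support,
$$S=-\int\big(2\log|t^2-s^2|+\partial_t^2R\big)\,d\varrho(s).\tag{5.3}$$
Here $\log|t^2-s^2|$ differs from $\log|v-w|$ by a power series, and $\int\log|v-w|\,\rho(v)\,dv=\log\epsilon$ for $w\in I$. Averaging (5.3) with $\rho$ shows that $\log(\Lambda^4/\bar\Lambda^4)$ is a series of the same kind, vanishing at $\alpha'=0$.

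3. The mean $a$ is a convergent series in $\alpha'$ whose leading term is $a_{SW}(\bar u,\bar\Lambda)$. The higher terms involve the elliptic integrals $\oint(\bar u+\bar\Lambda^2(\zeta+1/\zeta))^{n+1/2}d\zeta/\zeta$. These reduce to $a_{SW}$ and $\partial_{\bar u}a_{SW}$ with polynomial coefficients.

For $\Delta\neq0$, $\partial_ua_{SW}$ is a period of a smooth elliptic curve and does not vanish. The implicit function theorem then gives $\bar u$ and $\bar\Lambda^4$ as holomorphic functions of $\alpha'$ at fixed $a,\Lambda$.

Their Taylor coefficients involve derivatives of $a_{SW}$ divided by $\partial_ua_{SW}$. Homogeneity and the equation $4\Delta\,\partial_u^2a_{SW}=-a_{SW}$ place these in the ring (5.2). Finally, by stationarity,

$$\partial_{\alpha'}\frac{F-R_{00}}{\alpha'}=\sum_{m+n\ge2}(m+n-1)\,\alpha'^{\,m+n-2}R_{mn}\langle\xi^{2m}\rangle\langle\xi^{2n}\rangle .$$

Integrating in $\alpha'$ proves (5.2) and its convergence.

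Let us compute the first two corrections. At $\alpha'=0$ we have $\langle\xi^2\rangle=u$, $\langle\xi^4\rangle=u^2+2\Lambda^4$ and $\langle\xi^6\rangle=u^3+6u\Lambda^4$. Write $\kappa=R_{11}+2R_{20}$, which is the coefficient of $A^4$ in the one-loop prepotential $k(A,A)$. First order perturbation theory gives

$$F_2=\kappa\,u^2-\tfrac{47}{162}\Lambda^4 .\tag{5.4}$$

At the next order we need the response $G_{mn}=\partial\langle\xi^{2m}\rangle/\partial g_n$, at fixed $a$, to sources $g_1\langle\xi^2\rangle+g_2\langle\xi^4\rangle$. This matrix is symmetric. Since $g_1$ only shifts $-\log\Lambda^4$,

$$G_{11}=\tfrac14(a\partial_au-2u),\qquad G_{12}=2uG_{11}-2\Lambda^4 .$$

With $g_2$ turned on, the stationary measure is an arcsine law in $\xi^2$ multiplied by $1+3g_2(\xi^2-\tilde u)$. Its center is $\tilde u$ and its half-width is $2\Lambda^2e^{-3g_2\tilde u}$. To first order this gives $\langle\xi^2\rangle=\tilde u+6g_2\Lambda^4$ and $\langle\xi^4\rangle=\tilde u^2+2\Lambda^4$. Hence $G_{22}=2u(G_{12}-6\Lambda^4)$.

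Inserting $g_1=2R_{11}u$ and $g_2=2R_{20}$ into

$$F_3=2R_{30}\langle\xi^6\rangle+2R_{21}\langle\xi^4\rangle\langle\xi^2\rangle+\tfrac12\sum G_{mn}g_mg_n,$$

we obtain

$$F_3=\tfrac{187}{437400}\,u^3+\tfrac12\kappa^2u^2\,(a\partial_au-2u)+\Big(\tfrac{47}{81}\kappa-\tfrac{37747}{656100}\Big)u\Lambda^4 .\tag{5.5}$$

Both (5.4) and (5.5) are exact in $\Lambda$.

## 6. Comparison with World-Sheet Instanton Numbers

Since (2.3) is exact, it can be tested far from the SU(2) point. Write $k=\gamma(t-s)+k_0$ and consider a narrow cut of half-width $2\ell$. Two derivatives of (4.1) give $\log\ell^2=-S-\partial_t^2k_0(A,A)$ to leading order, while $\partial_SF=A^2+2\ell^2+\dots$. Therefore

$$F=SA^2+k(A,A)-2\,e^{-S}\exp\!\big(-\partial_t^2k_0(A,A)\big)+O(e^{-2S}).\tag{6.1}$$

The kernel $K$ is covariant under a change of basis of the K3 periods. We may thus use the large radius basis $\mu=\sqrt{E_4(T)}$, $t=2\pi iT$. With $q_1=e^t$ and $q_2=e^s$, (3.5) reads

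$$\partial_t^3k=\frac{2q_1}{q_1-q_2}-1248\,q_1+128736\,q_1^2-256248\,q_1q_2+\dots$$

Its symmetric solution is

$$k=g(t-s)+P(t,s)-1248(q_1+q_2)+16092(q_1^2+q_2^2)-256248\,q_1q_2+\dots,$$

where $g$ is even, $g'''(t)=\coth(t/2)$, and $P$ is a polynomial with $\partial_t^3P=1$. For the standard theta angles the cubic term of $F$ is $-\frac23t^3$. This fixes $P=\frac16(t^3+s^3)-\frac12ts(t+s)$ up to quadratic terms, so $\partial_t^2P$ is constant on the diagonal.

By (6.1), the one-loop term then contains $-2496\,q_1-224064\,q_1^2$. The one-instanton term is proportional to

$$\exp(1248\,q_1+191880\,q_1^2+\dots)=1+1248\,q_1+970632\,q_1^2+\dots$$

Comparison with $-\sum n_{ij}\,\mathrm{Li}_3(q_1^ie^{-jS})$, with $n_{01}=2$, gives

$$n_{10}=2496,\qquad n_{20}=223752,\qquad n_{11}=2496,\qquad n_{21}=1941264 .$$

These are the instanton numbers found in [16].

## 7. Extension to Model B

Model B is type IIB string theory on the mirror of the degree 24 hypersurface in $WP_{1,1,2,8,12}$, which has $b_3=8$. After passing to invariant coordinates, completing the square and the cube, and rescaling, its equation is

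$$z_5^2=z_4^3-3b\,z_4-2+z_3+\frac{1+b^3+v}{z_3},\qquad v=v_0+\epsilon(\zeta+1/\zeta),$$

with $\omega=dz_3\,dz_4/(z_3z_5)$. The SU(3) point is $b=v_0=\epsilon=0$. The four K3 periods factorize [5,13] as $f_m(s_1)f_n(s_2)$. Here $s_1s_2=b$ and $s_1^3+s_2^3=v$, and now

$$f_0(s)={}_2F_1(\tfrac1{12},\tfrac7{12};\tfrac23;-s^3),\qquad f_1(s)=s\;{}_2F_1(\tfrac5{12},\tfrac{11}{12};\tfrac43;-s^3).$$

Put $\theta=e^{2\pi i/3}$, $t_n=f_1(s_n)/f_0(s_n)$, $\phi_i=\theta^it_1+\theta^{-i}t_2$ and $\mu=f_0(s_1)f_0(s_2)$. The periods then take the form $\mu\,(1,\phi_i,\sum\phi_i^2)$, with $\sum\phi_i=0$.

The sum $t_1+t_2$ is holomorphic in $s_1+s_2$ and $b$. Inverting it shows that the $\phi_i$ are the three small roots of $W(x)=v$, where $W$ is holomorphic with real coefficients. To the order we need,

$$W=x^3-3bx+\tfrac{41}{64}(x^2-b)(x^4-4bx^2+2b^2)+\dots,\qquad \mu=1-\tfrac7{96}v+\dots\tag{7.1}$$

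Both functions are invariant under $(x,b)\to(\theta x,\theta^2b)$.

Take $b>0$ small and $I$ between the two nodal fibers $v=\pm2b^{3/2}$. Order the roots increasingly. They map $c\mu\rho\,dv$ to measures on three disjoint cuts, and we call their sum $\varrho_z$, where $z=(c,v_0,\epsilon^2,b)$. The $i$-th cut has mass $X^0$ and first moment $X_i$, and the total second moment is $X^2$.

We will show that there is a convergent power series $\mathcal V$ in the moments $M_k=\int x^kd\varrho$ such that $F(S,A_i)$ is the stationary value of

$$\iint\gamma(x-x')\,d\varrho(x)\,d\varrho(x')+S\,M_2+\mathcal V ,\tag{7.2}$$

taken over three cuts of unit mass with means $A_i=X_i/X^0$. Without $\mathcal V$ this is the SU(3) functional of [11]. In contrast to model A, we do not claim that $\mathcal V$ is quadratic.

We define the dual periods as in (1.6). For $Y^0$ and $Y^2$ the path runs from $+\infty$ to $v_+$. The exponents at infinity are $\frac1{12},\frac5{12},\frac7{12},\frac{11}{12}$, so these chains close as before. For $Y_{i+1}-Y_i$ the path runs from the nodal fiber where $\phi_i=\phi_{i+1}$ to the nearer end of $I$. Then

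$$d\hat F=(2Y+CX,dX),\qquad (Y,dX)=Y^2dX^0-2\sum Y_i\,dX_i+Y^0dX^2,$$

where $C$ is again constant and antisymmetric.

Now let $H=c\,\mu(W)\,W'/\sqrt{Q(W)}$, and define a potential $V$ by

$$V''(x)=4c\int_\infty^{W(x)}\frac{\mu\,dv}{\sqrt Q}-4\int\log(x-x')\,d\varrho_z(x').\tag{7.3}$$

The function $H$ has the same jumps across the cuts as the Cauchy transform of $\varrho_z$. Therefore, for a fixed small circle enclosing the cuts,

$$V'''(x)=\frac4{2\pi i}\oint\frac{H(x')\,dx'}{x'-x}.\tag{7.4}$$

Formula (7.4), together with (7.3) at one point of the circle, shows that $V''$ is holomorphic in $x$ and $z$ near the SU(3) point. For the moment we take $V(0)=V'(0)=0$.

The function $U=2\int\gamma(x-x')\,d\varrho_z(x')+V$ satisfies $U'''=4H$ off the cuts and $U'''=0$ on them. On the $i$-th cut it is thus a quadratic, $\alpha_i+\beta_ix+\lambda_ix^2$. Its coefficients are periods, as we now check.

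- By (7.3), $\lambda_3=2Y^0$. Across a gap, $U''$ changes by $4\int H\,dx$. This is zero, since $v$ runs to a nodal fiber and back while $\mu$ is single valued. So $\lambda_i=2Y^0$ for all $i$.

- Across a gap, $\beta_{i+1}-\beta_i=-4\int xH\,dx=-4(Y_{i+1}-Y_i)$.

- The combination $U-xU'+\frac12x^2U''$ equals $\alpha_i$ on the $i$-th cut and has derivative $2x^2H$. Extend it off the real axis by replacing $\log|x-x'|$ with $\log(x-x')$. Integrate along the three lifts of a path in the upper half $v$-plane, from $v_+$ to a fixed point $v_*>0$. Adding the results and taking real parts shows that $\sum\alpha_i-2Y^2$ is holomorphic in $z$, because the lifts of $v_*$ stay away from the cuts. We absorb this difference into $V(0)$.

For $\mathcal E=\iint\gamma\,d\varrho_z\,d\varrho_z$ and $V=\sum V_kx^k$, it follows as in section 4 that

$$d(\hat F-\mathcal E)=(CX,dX)+\sum_kV_k\,dM_k .$$

The $V_k$ and $M_k$ are single valued near the SU(3) point, whereas moving a short cut around a nodal fiber acts on $X$ by a Weyl reflection. Taking the exterior derivative therefore shows that $C$ is Weyl invariant. The only invariant constant two-form is $dX^0\wedge dX^2$, and we absorb it by adding a constant multiple of $X^0x^2-X^2/3$ to $V$.

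The function $\mathcal G=\hat F-\mathcal E$ then obeys $d\mathcal G=\sum V_k\,dM_k$. By homogeneity $\mathcal G=\frac12\sum V_kM_k$, so it is holomorphic.

To leading order we have

$$M_0=3c,\qquad M_2=6cb,\qquad M_3=3cv_0,\qquad M_6=c\,(6\epsilon^2+3v_0^2+54b^3).$$

These four moments are thus holomorphic coordinates on the space of $z$. For a general measure, define $z$ by matching them, and set

$$\mathcal V=\mathcal G(z)+\sum_kV_k(z)\big(M_k-M_k(z)\big).\tag{7.5}$$

At $\varrho=\varrho_z$ this has the value $\mathcal G$, and its first variation is $\sum V_k\,\delta M_k$. Hence $\varrho_z$ is a stationary point of (7.2), and the stationary value is $F$. This proves the claim.

Finally we expand in $\alpha'$. The expression (7.3) is invariant under $(x,b)\to(\theta x,\theta^2b)$, since its two terms shift by opposite amounts. Give $M_k$ weight $k$. At $X^0=1$, the nonconstant terms of $\mathcal V$ then have weights $2,5,8,\dots$, and the term of weight two only shifts $S$.

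From (7.1) and (7.4), the leading part of $V'''$ is $\frac{109}{16}x^2-\frac{17}4b$. Thus $V_3=-\frac{17}{144}M_2$ and $V_5=\frac{109}{960}$. Since $M_5=\frac56M_2M_3$ to leading order,

$$\frac{\partial\mathcal G}{\partial M_3}=\Big(-\frac{17}{144}+\frac56\cdot\frac{109}{960}\Big)M_2+\dots=-\frac3{128}M_2+\dots$$

Now set $A_i=\sqrt{\alpha'}a_i$ and $e^{-S}\propto\alpha'^3\Lambda^6$. Write the SU(3) curve as $\xi^3-u_2\xi-u_3=\Lambda^3(\zeta+1/\zeta)$. We obtain

$$F=\text{const}+\alpha'F_{SW}^{SU(3)}(a_i,\Lambda)-\tfrac9{64}\,\alpha'^{5/2}\,u_2u_3+O(\alpha'^4),\tag{7.6}$$

where $u_2$ and $u_3$ are the exact quantum moduli. The matrix $\partial a_i/\partial u_j$ is invertible whenever the curve is smooth. The implicit function theorem then shows, as in section 5, that the series in $\alpha'^{3/2}$ converges for small $|\alpha'|$.

The limit $\Lambda\to0$ of (7.6) can be checked on the heterotic side. The one-loop prepotential $h$ obeys [17]

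$$\partial_T^3h\ \propto\ \frac{E_4(T)E_4(U)E_6(U)}{\eta^{24}(U)\,\big(j(T)-j(U)\big)} .$$

In the local frame we have $E_4\propto sf_0^4$, $E_6\propto f_0^6$ and $\eta^{24}\propto(1+s^3)f_0^{12}$. Normalizing the pole as in (7.2) gives

$$\partial_{t_1}^3h=-\frac{36\,t_1t_2}{t_1^3-t_2^3}-\frac{81}8\,t_1t_2+\dots$$

The quintic term of $h$ is therefore $-\frac{27}{64}t_1t_2(t_1^3+t_2^3)$. Classically $\alpha'u_2=3t_1t_2$ and $\alpha'^{3/2}u_3=t_1^3+t_2^3$, so this agrees with (7.6).

## References

[1] S. Kachru and C. Vafa, hep-th/9505105.

[2] S. Kachru, A. Klemm, W. Lerche, P. Mayr and C. Vafa, hep-th/9508155.

[3] N. Seiberg and E. Witten, hep-th/9407087; A. Klemm, W. Lerche, S. Theisen and S. Yankielowicz, hep-th/9411048; P. Argyres and A. Faraggi, hep-th/9411057.

[4] A. Klemm, W. Lerche, P. Mayr, C. Vafa and N. Warner, hep-th/9604034; S. Katz, A. Klemm and C. Vafa, hep-th/9609239.

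[5] M. Billó, F. Denef, P. Frè, I. Pesando, W. Troost, A. Van Proeyen and D. Zanon, hep-th/9803228.

[6] *Gravitational corrections to N=2 supersymmetric lagrangians*, hep-th/9809202.

[7] G. Curio, A. Klemm, D. Lüst and S. Theisen, hep-th/0012213; A. Castellano, F. Marchesano and L. Paoloni, arXiv:2602.04957.

[8] V. Kaplunovsky, J. Louis and S. Theisen, hep-th/9506110; M. Henningson and G. Moore, *Counting curves with modular forms* (1996); P. Berglund, M. Henningson and N. Wyllard, hep-th/9703195.

[9] C. Doran, B. Pioline and T. Schimannek, arXiv:2408.02994.

[10] W. Yang, arXiv:1912.01121.

[11] N. Nekrasov and A. Okounkov, hep-th/0306238.

[12] A. Marshakov and N. Nekrasov, hep-th/0612019.

[13] A. Klemm, W. Lerche and P. Mayr, hep-th/9506112; B. Lian and S.-T. Yau, hep-th/9507151 and hep-th/9507153.

[14] A. Ceresole, R. D'Auria, S. Ferrara and A. Van Proeyen, hep-th/9502072.

[15] M. Matone, hep-th/9506102.

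[16] P. Candelas, X. de la Ossa, A. Font, S. Katz and D. Morrison, hep-th/9308083; S. Hosono, A. Klemm, S. Theisen and S.-T. Yau, Comm. Math. Phys. 167 (1995) 301.

[17] B. de Wit, V. Kaplunovsky, J. Louis and D. Lüst, hep-th/9504006; I. Antoniadis, S. Ferrara, E. Gava, K. Narain and T. Taylor, hep-th/9504034.

[18] Y. Zhou, *Legendre functions, spherical rotations, and multiple elliptic integrals*, Ramanujan J. 34 (2014).
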